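# Finite size behaviour of dynamical structure factors in the Heisenberg chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the dynamical structure factors of the antiferromagnetic spin-1/2 Heisenberg ring approach the thermodynamical limit at fixed momentum $0<p<\pi$. The $N^{-2}$ law, observed numerically with the recursion method, is derived together with an exact expression for its coefficient, and is extended from euclidean to all complex times. Up to terms of order $N^{-4}$ the whole finite size effect, with all its logarithmic corrections, is a linear combination of the finite size shifts of the nearest and next-nearest neighbour correlators.

## 1. Introduction

Much of what is known about the dynamics of quantum spin chains has been extrapolated from finite rings. Such an extrapolation needs a law for the finite size effects. Here we derive this law for the spin-1/2 antiferromagnet

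$$H=2\sum_{x=1}^N\vec s(x)\,\vec s(x+1)\tag{1.1}$$

on a ring of even length $N$. Let $\langle\dots\rangle_N$ be the expectation value in the groundstate, which has energy $E_0$. For $p\in2\pi\mathbb Z/N$ the dynamical structure factor in the euclidean time representation is

$$S(\tau,p,N)=\sum_{x=0}^{N-1}e^{ipx}\,\Gamma_N(x,\tau),\qquad \Gamma_N(x,\tau)=\langle s_3(x)\,e^{-\tau(H-E_0)}s_3(0)\rangle_N .\tag{1.2}$$

Fledderjohann, Karbach, Mütter and Wielath [1] computed (1.2) for $N\le28$ with the recursion method. Their data for $S(0,p,N)/S(\tau,p,N)$ at $0<p<\pi$ approach a limit like $N^{-2}$. They fitted the coefficient and used the extrapolated values to test the ansatz of Müller *et al.* [2].

Since then the two-spinon [3] and four-spinon [4] contributions have been obtained for the infinite chain, the spinon hierarchy has been studied further [5], and Bethe ansatz form factors have been summed on much larger rings [6]. Analytical results on finite size effects exist for the energy,

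$$E_0/N=\tfrac12-2\ln2-\frac{\pi^2}{6N^2}+o(N^{-2}),\tag{1.3}$$

including its logarithmic corrections [7,8], and for static correlators at fixed distance [9,10].

To our knowledge the law of [1] has not been derived, nor has its counterpart for the static structure factor. It does not follow from results at fixed distance. The sum (1.2) extends to $x\sim N$, where conformal field theory predicts a finite size effect of roughly $1/N$ in each single term.

We express our result through the two shifts

$$\Delta_r(N)=\Gamma_N(r,0)-\Gamma_\infty(r,0),\qquad r=1,2,\tag{1.4}$$

which can be evaluated for any $N$ by the formulae of [9].

**Theorem.** *There are functions $S,\alpha_1,\alpha_2$ on $\mathbb C\times(0,\pi)$, entire in $\tau$ and continuous in $p$, such that*

$$S(\tau,p,N)=S(\tau,p)+\alpha_1(\tau,p)\Delta_1(N)+\alpha_2(\tau,p)\Delta_2(N)+O(N^{-4}),\tag{1.5}$$

*uniformly on compact sets. In particular*

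$$S(\tau,p,N)=S(\tau,p)+\frac{c(\tau,p)+O(1/\ln N)}{N^2},\tag{1.6}$$

*where $c$ is given by (5.6). For each $p$ the function $c(\cdot,p)$ has only isolated zeros, so the exponent 2 is exact.*

In section 2 we approximate (1.2) by local operators, uniformly in $N$. In section 3 we expand the function of the Bethe roots that determines all local correlators. This yields in section 4 an expansion for operators whose length grows like $\ln N$. The theorem is proved in section 5.

From the literature on integrability we take the Bethe ansatz description of the groundstate, the constant in (1.3), and the three properties of the density matrix listed in section 4. Throughout, $C$ and $\eta$ are positive constants, and $N$ is large.

## 2. Reduction to local operators

We first fix $\tau\ge0$ and apply reflection positivity in the manner of [11]. Cut the ring into two equal halves. After a rotation of the spins in one half, $\vec s(1-x)$ is represented by minus the complex conjugate of $\vec s(x)$, and

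$$H=H'\otimes1+1\otimes\bar H'-\sum_kB_k\otimes\bar B_k .$$

Expand the time ordered thermal correlator of $s_3(1+i)$ and $-s_3(-j)$ in powers of the last term. Each contribution is a trace over one half times the complex conjugate of a trace of the same kind. The correlator is therefore a positive semidefinite kernel in position and time.

We choose the times $0$ and $\tau$ and let the temperature tend to zero. It follows that both sequences

$$m^\pm_k=-\Gamma_N(k+1,0)\mp\Gamma_N(k+1,\tau),\qquad 0\le k\le N-2,$$

have positive semidefinite Hankel matrices $(m^\pm_{i+j})_{0\le i,j<N/2}$.

A nonnegative binary form is a sum of squares. By duality, each sequence is therefore a positive combination of sequences $a^kb^{N-2-k}$ with real $a,b$ and $\max(|a|,|b|)=1$. The total weight is at most $m^\pm_0+m^\pm_{N-2}\le1$. Hence, for $1\le x\le N-1$, the correlator $\Gamma_N(x,\tau)$ is a signed combination, of total weight at most 1, of the sequences

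$$q(x)=u^{x-1}\quad\text{and}\quad q(N-x),\qquad -1\le u\le1 .\tag{2.1}$$

With $z=e^{ip}$ we have

$$\sum_{0<|x|\le n}z^xq(x\bmod N)=\frac{z-u^{N-1}}{1-zu}+\frac{z^{-n}u^{N-1-n}-z(zu)^n}{1-zu}.\tag{2.2}$$

The first term is independent of $n$, and for $z^N=1$ it equals the full sum $\sum_{x=1}^{N-1}z^xq(x)$. We average over $n$ with Euler's weights $2^{-M}\binom Mn$, $M<N$. Both parts of the second numerator then acquire the factor $[(1+zu)/2]^M$. The average of the second term is thus bounded by

$$2\kappa^M/\sin p,\qquad\kappa=\max\big(\cos\tfrac p2,\sin\tfrac p2\big)<1 .\tag{2.3}$$

The same holds for $q(N-x)$.

Now define

$$O_M(\tau,p)=2^{-M}\sum_{n=0}^M\binom Mn\sum_{|x|\le n}e^{ipx}\sum_{k=0}^M\frac{\tau^k}{k!}\big(\mathrm{ad}_H^k\,s_3(x)\big)\,s_3(0),\tag{2.4}$$

and put $Y_M=O_M-O_{M-1}$, $O_{-1}=0$. These operators act on $4M+1$ neighbouring sites and do not depend on $N$ for $M\le N/5$.

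By Araki's estimate [12], $\sum_k|\tau|^k\|\mathrm{ad}_H^ks_3(x)\|/k!$ is bounded for every $\tau$, uniformly in $N$. So $\|O_M\|\le C(M+1)$ on compact sets of $\tau$, and the truncation in $k$ causes an exponentially small error. Together with (2.3) this gives, for $0\le\tau\le1$,

$$|\langle Y_M\rangle_N|\le Ce^{-\eta M}\qquad(M\le N/5),\tag{2.5}$$

$$S(\tau,p,N)=\sum_{M\le N/5}\langle Y_M\rangle_N+O(e^{-\eta N}).\tag{2.6}$$

Note that (2.5) holds for all $p$ in a compact subset of $(0,\pi)$, whether or not $p$ is a momentum of the ring.

The expectation value in (2.5) and the error in (2.6) are entire in $\tau$. On any disc they are $O(M+1)$ and $O(N)$, respectively. By the two-constants theorem, both estimates extend to every compact set of complex $\tau$, with a smaller $\eta$.

## 3. Finite size analysis of the Bethe ansatz

We use the kernels

$$e_r(u)=\frac r{u^2+r^2/4},\qquad\zeta(u)=\frac\pi{\cosh\pi u},\qquad K(u)=\int\frac{dk}{2\pi}\,\frac{e^{iku}}{1+e^{|k|}} .$$

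Since $K=e_1*\zeta/4\pi^2$, it is positive, even, and decreasing for $u>0$. Moreover $\int K=\frac12$ and $K(0)=\ln2/\pi$. Its partial fraction expansion gives $|K(u)|\le C/(\mathrm{Re}\,u)^2$ for $|\mathrm{Re}\,u|\ge1$.

The groundstate has real Bethe roots $u_1<\dots<u_{N/2}$, symmetric about zero [13], with

$$Z(u_j)=(2j-1)\pi,\qquad Z(u)=\int_{-\infty}^u\Big[Ne_1(w)-\sum_le_2(w-u_l)\Big]dw .\tag{3.1}$$

The function that we have to expand is

$$W_N(v,v')=\sum_{j,l}e_1(u_j-v)\,(G^{-1})_{jl}\,e_1(u_l-v'),\qquad G_{jl}=Z'(u_j)\delta_{jl}+e_2(u_j-u_l).\tag{3.2}$$

### 3.1. An a priori bound

Let $\chi(u)=Z(u)-2\pi\,\#\{j:u_j<u\}$. This function is odd away from the roots, vanishes at infinity, and jumps from $\pi$ to $-\pi$ at each root. Fourier transformation of (3.1) gives

$$Z(u)=2N\arctan e^{\pi u}+(K*\chi)(u).\tag{3.3}$$

We claim that

$$|\chi|\le\pi .\tag{3.4}$$

Let $\tilde\chi$ be $\chi$ clipped to $[-\pi,\pi]$. Then $\chi-\tilde\chi$ is Lipschitz, with derivative $Z'$ or $0$. Also $|K'*\tilde\chi|\le2\pi K(0)=2\ln2$. Hence (3.3) implies

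$$Z'\ge N\zeta-2\ln2-\tfrac12\sup(-Z').$$

It follows that $\sup(-Z')\le4\ln2$ and $Z'\ge N\zeta-4\ln2$. Thus $Z$ increases on $[-b,b]$, where $N\zeta(b)=4\ln2$. For $u\le-b$ the first term in (3.3) is smaller than $0.9$.

Put $Z_*=\sup_{u\le-b}Z$ and $\chi_*=\sup_{u\le0}\chi$. Let $j_0$ be the number of roots $\le-b$, so that $2\pi j_0\le Z_*+\pi$.

Monotonicity on $[-b,b]$ gives $\chi_*\le\max(Z_*,\pi)$. For $u\le0$ it also gives $\chi(u)\ge-\pi$ if there is a root in $[-b,u]$. If there is none, then $\chi(u)\ge-\frac12\|\chi\|_\infty-2\pi j_0$ by (3.3). Therefore

$$\|\chi\|_\infty\le\max(Z_*,\pi,4\pi j_0)\le2Z_*+2\pi .$$

Inserting these bounds in (3.3) for $u\le-b$, we obtain

$$Z_*\le0.9+\tfrac12\max(Z_*,\pi)+(2Z_*+2\pi)\int_b^\infty K .$$

As $b\to\infty$ with $N$, this forces $Z_*<\pi$. Then $j_0=0$, and (3.4) follows.

### 3.2. Integral equations

We use the nonlinear integral equation of [8,14] on the lines $\mathrm{Im}\,u=\pm y$, where $y=\frac12-\delta$ and $\delta>0$ is small. Set $L=\pi^{-1}\ln N$. By (3.3),

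$$e^{\pm iZ(w\pm iy)}=e^{d_\pm+f_\pm},\qquad e^{d_\pm}=\tanh^N\tfrac\pi2(w\mp i\delta),\qquad f_\pm=\pm i(K*\chi)(w\pm iy).$$

We have $\mathrm{Re}\,d_\pm\le-\eta Ne^{-\pi|w|}$. For $w=L+s\ge1$,

$$d_\pm=-2e^{-\pi(s\mp i\delta)}+O\big(e^{-\pi(2L+3s)}\big),\tag{3.5}$$

and the mirror image holds for $w\le-1$.

The function $\mathrm{Re}\,K(w+iy)$ is positive with integral $\frac12$, because its Fourier transform $\frac12e^{-|k|/2}\cosh(yk)/\cosh(k/2)$ is a product of positive definite functions. So (3.4) gives $|\mathrm{Im}f_\pm|\le\pi/2$. It also gives $|\mathrm{Re}f_\pm|\le C_0$, with $C_0$ independent of $\delta$.

Let $\mathcal R$ be the larger rectangle $|\mathrm{Re}f|\le C_0+1$, $|\mathrm{Im}f|\le\pi/2+\delta$. At each $w$, either $\mathrm{Re}\,d_\pm<-C_0-3$ or, by (3.5), $\mathrm{Im}\,d_\pm=O(\delta)$. For small fixed $\delta$ we conclude that $\mathrm{Re}\,e^{d+f}\ge-\frac14$ for all $f\in\mathcal R$. Hence

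$$n=\frac{e^{d+f}}{1+e^{d+f}}\quad\text{satisfies}\quad|n|\le q_0<1,\qquad|n|\le C|e^d| .\tag{3.6}$$

The argument principle now shows that $1+e^{iZ}$ has exactly $N/2$ zeros in $|\mathrm{Im}\,u|\le y$. They are the Bethe roots, and they are simple. Thus $\chi=2\,\mathrm{Im}\ln(1+e^{iZ(u+i0)})$, and a shift of contours gives

$$f=\mathcal K_-\ln(1+e^{d+f}),\qquad\mathcal K_\pm=\begin{pmatrix}K(w-w')&\pm K(w-w'+2iy)\\ \pm K(w-w'-2iy)&K(w-w')\end{pmatrix}.\tag{3.7}$$

The symbols of $\mathcal K_\pm$ have norm $2\cosh(2yk)/(1+e^{|k|})\le1$. So $\|\mathcal K_\pm\|\le1$ on square integrable functions.

To treat (3.2), put $h_l=\sum_j(G^{-1})_{lj}e_1(u_j-v)$ and

$$\phi(u)=e_1(u-v)-\sum_le_2(u-u_l)h_l ,$$

so that $h_l=\phi(u_l)/Z'(u_l)$. Write $(g,\phi)$ for the sum of the integrals of $g\phi$ over the two lines. For $|v|\le\delta/2$ and $g$ bounded and holomorphic between the lines, the residue theorem gives

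$$2\pi\sum_lg(u_l)h_l=\int_{\mathbb R}g\phi-(g,n\phi).$$

We insert this in the definition of $\phi$ and invert the convolution with $e_2$. The result is $\phi=\zeta_v+\mathcal K_+n\phi$, where $\zeta_v=\zeta(\cdot-v)$. The same computation without source term shows that $G$ is invertible. With $e_1-K*e_1=\zeta$ we arrive at

$$W_N(v,v')-W_\infty(v,v')=-\frac1{2\pi}\big(\zeta_{v'},\,n(1-\mathcal K_+n)^{-1}\zeta_v\big),\qquad W_\infty=2\pi K(v-v').\tag{3.8}$$

### 3.3. Continuation in $\ln N$

For a large integer $a\le L/3$ we cut (3.7) and (3.8) down to the half lines $w=\pm(L+s)$, $s\ge-a$. On the discarded part, $|e^d|$ and its integral are $O(\exp(-\eta e^{\pi a}))$.

In the variable $s$ the cut equations make sense for all complex $L$ with $\mathrm{Re}\,L\ge3a$, if we put $N=e^{\pi L}$. The kernels within one half line do not depend on $L$. The kernels connecting the two half lines are $O((2\,\mathrm{Re}\,L+s+s')^{-2})$ and have Hilbert–Schmidt norm $O(1/\mathrm{Re}\,L)$. Equations (3.5) and (3.6) remain valid.

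If $f$ is first projected pointwise on $\mathcal R$, the right side of the cut equation (3.7) is a contraction in the square norm, with constant $q_0+O(1/a)$. We start the iteration from the true solution of a ring with $L\approx3a$. For every $L$ in the half plane, this starting point solves the equation up to $O(a^{-1/2})$, in both the square norm and the supremum norm.

The kernels are square integrable, so all iterates stay uniformly within $O(a^{-1/2})$ of the starting point. The projection therefore never acts, and the solution is holomorphic in $L$. The contraction property also controls the cut. Replacing $a$ by $a+1$, or removing the cut for a physical $L$, changes $n$ uniformly by $O(\exp(-\eta e^{\pi a}))$.

On the half lines we expand

$$\zeta_v=\sum_{j\ \rm odd}N^{-|j|}e^{\pi jv}\psi_j .$$

For $j>0$, $\psi_j$ equals $2\pi(-1)^{(j-1)/2}e^{-\pi j(s\pm iy)}$ on the right and zero on the left, and $\psi_{-j}$ is its mirror image. Define

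$$\gamma^{(a)}_{jl}(L)=-\frac1{2\pi}\big(\psi_j,\,n(1-\mathcal K_+n)^{-1}\psi_l\big).$$

These functions are holomorphic and bounded by $Ce^{\pi a(|j|+|l|)}$ for $\mathrm{Re}\,L\ge3a$. They are invariant under $j\leftrightarrow l$ and under $(j,l)\to(-j,-l)$. For fixed $j,l$ the differences $\gamma^{(a)}_{jl}-\gamma^{(a-1)}_{jl}$ are doubly exponentially small in $a$.

For a physical $L$ we take $a=\lfloor L/3\rfloor$ and write $w_{jl}=N^{-|j|-|l|}\gamma_{jl}^{(a)}(L)$. Three consequences will be needed.

**(a)** For $|v|,|v'|\le\delta/2$,

$$W_N-W_\infty=\sum_{j,l\ \rm odd}w_{jl}\,e^{\pi(jv+lv')}+O\big(e^{-\eta N^{1/3}}\big),\qquad|w_{jl}|\le CN^{-2(|j|+|l|)/3}.\tag{3.9}$$

This is immediate from the bounds above.

**(b)** For all $j,l$ and $T>0$ there is a function $\hat\gamma_{jl}$, bounded and holomorphic in $\mathrm{Re}\,L>0$, with

$$w_{jl}=N^{-|j|-|l|}\big[\hat\gamma_{jl}(L)+O(N^{-T})\big].\tag{3.10}$$

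To see this, write $\gamma^{(a)}_{jl}$ as a telescoping sum of terms $g_{a'}$, $a'\le a$. Each is bounded in $\mathrm{Re}\,L\ge3a'$, so its Fourier spectrum along vertical lines contains only modes $e^{-tL}$ with $t\ge0$. Split the spectrum with a smooth cut-off which is 1 for $|t|\le\pi T$ and 0 for $|t|\ge2\pi T$.

By the Phragmén–Lindelöf principle, the lower part is entire and bounded by $Ce^{6\pi Ta'}\sup|g_{a'}|$ in $\mathrm{Re}\,L\ge0$. The upper part is bounded by $Ce^{-\pi T(L-3a')}\sup|g_{a'}|$ for $L\ge3a'$. Since $\sup|g_{a'}|$ decays doubly exponentially, the sum of the lower parts over all $a'$ is the required function.

**(c)** The terms of (3.9) with $|j|=|l|=1$ are

$$A_N\cosh\pi(v+v')+B_N\cosh\pi(v-v'),$$

and the rest is $O(N^{-4})$ by (a) and (b). We have

$$N^2A_N=\frac{\pi^2}6+O(1/L),\qquad N^2B_N=O(1/L).\tag{3.11}$$

Indeed, the two entries in a row of $\mathcal K_-$ have opposite integrals. Acting on the asymptotic value $\ln2$ of the logarithm, they therefore produce a term which decays as the inverse square of the distance. The remainder of the logarithm is bounded in the square norm, by the contraction property. So the coupling between the half lines is $O(1/L)$ in (3.7), as it is in (3.8).

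Up to this error the $\gamma$'s equal those of the $L$-independent problem without coupling, without cut and without the correction in (3.5). In that problem $\gamma_{1,-1}=0$. The limit of $N^2A_N$ is then fixed by (1.3), because $E_0/N=\frac12-W_N(0,0)$.

## 4. Finite size expansion for long operators

### 4.1. The exponential form of the density matrix

Consider operators $Y$ on $m$ neighbouring sites with small inhomogeneities $\lambda_1,\dots,\lambda_m$. For an auxiliary spin $\vec J$ let

$$\mathcal T(u)=\mathcal L_m(u)\cdots\mathcal L_1(u),\qquad\mathcal L_j(u)=u-\lambda_j+\tfrac12+\vec J\vec\sigma_j .$$

The trace $\mathrm{Tr}_k$ of a polynomial in $\vec J$ over the irreducible representation of dimension $k$ is a polynomial in $k$. This defines it for complex $k$. Put

$$\Theta(\mu,\nu)Y=\mathrm{Tr}_{\mu-\nu}\big[\mathcal T(u)Y\mathcal T(u)^{-1}\big],\qquad u=\frac{\mu+\nu}2,\qquad\mathcal L_j^{-1}=\frac{u-\lambda_j-\frac12-\vec J\vec\sigma_j}{(\mu-\lambda_j)(\nu-\lambda_j)} .$$

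For a two dimensional auxiliary space $a$ we have $\mathcal L_j(\mu)=\mu-\lambda_j+P_{aj}$, where $P$ is the permutation. We write

$$t^c(\mu)Y=\mathrm{tr}_a\big[\sigma^c_a\mathcal T_a(\mu)Y\mathcal T_a(\mu)^{-1}\big],\qquad c=0,\dots,3,$$

with $\sigma^0=1$ and $t=t^0$. Finally let

$$\xi(\mu,\nu)=\tfrac14\Big[t(\nu)t(\mu)-\sum_{c=1}^3t^c(\nu)t^c(\mu)\Big],\qquad F(\mu,\nu)=\frac{\mu-\nu}{(\mu-\nu)^2-1}\,\xi(\mu,\nu)\,\Theta(\mu,\nu).$$

By the Yang–Baxter equation and fusion, $\xi$ is symmetric and $\Theta$ is antisymmetric. At $\mu-\nu=\pm1$ one has $\xi=1$ and $\Theta=\pm1$. Furthermore

$$t(\mu)\Theta(\mu,\nu)=\Theta(\mu+1,\nu)+\Theta(\mu-1,\nu).\tag{4.1}$$

For a symmetric function $\omega$, holomorphic near the origin, define

$$\Omega[\omega]=\oint\!\!\oint\frac{d\mu\,d\nu}{(2\pi i)^2}\,\omega(\mu,\nu)F(\mu,\nu),\qquad D[\omega]\,Y=2^{-m}\,\mathrm{tr}\big(e^{\Omega[\omega]}Y\big),\tag{4.2}$$

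with small contours around the $\lambda_j$. For $N\le\infty$ put

$$\omega_N(iv,iv')=W_N(v,v')-\frac1{2[1+(v-v')^2]} .$$

We use the following known properties.

**(i)** For distinct $\lambda_j$ one has $\Omega[\omega]=\sum_{i<j}\omega(\lambda_i,\lambda_j)\Omega_{ij}$. The $\Omega_{ij}$ are rational in the $\lambda$'s and commute, and the product of two of them vanishes if they share an index. The functional $D[\omega_\infty]$ is the density matrix of the inhomogeneous infinite chain [15].

**(ii)** For $\lambda_j=0$ and $m<N$ one has $\langle Y\rangle_N=D[\omega_N]Y$. This extension to finite rings was conjectured in [9] and follows from [16]; an independent derivation is given in [17]. For the form (3.2) of $W_N$ see section 3.1 of [18].

**(iii)** A product of operators $\Omega[g_i\otimes\tilde g_i+\tilde g_i\otimes g_i]$ vanishes if one function occurs three times among the $g_i,\tilde g_i$.

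Property (iii) is the isotropic case of the fermionic factorization of [19]. There, for the XXZ chain with a disorder field, the analogue of $F$ contains a product $Q^+(\mu)Q^-(\nu)$ in place of $\Theta$. Its singular part is $\mathbf b(\nu)\mathbf c(\mu)$, where all $\mathbf b$'s and $\mathbf c$'s anticommute. In the isotropic limit, symmetrization in $\mu,\nu$ turns this product into the Wronskian of the $Q$'s, which is proportional to $\Theta$ when the disorder is removed. Hence $\Omega[g\otimes\tilde g+\tilde g\otimes g]$ is a limit of multiples of $\mathbf b(g)\mathbf c(\tilde g)+\mathbf b(\tilde g)\mathbf c(g)$. The resulting determinant formulae are used for the isotropic chain in [20].

By (ii) and (3.9), the limit $\langle Y\rangle_\infty=D[\omega_\infty]Y$ exists. For two and three sites (ii) reads [9,18]

$$12\,\Gamma_N(1,0)=1-2W_N,\qquad12\,\Gamma_N(2,0)=1-8W_N+2\partial_v\partial_{v'}W_N-\partial_v^2W_N$$

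at $v=v'=0$. Therefore, up to $O(N^{-4})$,

$$12\Delta_1=-2(A_N+B_N),\qquad12\Delta_2=(\pi^2-8)A_N-(3\pi^2+8)B_N .\tag{4.3}$$

This linear relation is invertible.

### 4.2. Enlarging the contours

Estimating (4.2) on small contours costs a factor $(Cm)^{2m}$, which is too much for our purpose. We show that the contours can be enlarged when the function is antiperiodic. The calculation is an isotropic counterpart of the relations between the annihilation operators of the fermionic basis [19,21].

Call a family of functionals $D$, depending on the $\lambda_j$, *admissible* if it has two properties. It is covariant under the exchange of neighbouring sites by the $R$-matrix, and

$$D(UVU^{-1})=D(V),\qquad U=(\lambda_m-\lambda_{m-1}+P_{m,m-1})\cdots(\lambda_m-\lambda_1+P_{m1}),\tag{4.4}$$

for all $V$ acting on the sites $1,\dots,m-1$.

Equation (4.4) says that a site may be traced out at either end, and it holds for $D[\omega_\infty]$ [22]. The products of $\omega_\infty(\lambda_i,\lambda_j)$ over different sets of disjoint pairs are linearly independent over the rational functions, since $\omega_\infty$ has infinitely many poles. So (4.4) holds separately for each coefficient in the expansion given by (i). Covariance is built into (4.2). Thus every $D[\omega]$ is admissible. By differentiation, so is every $D[\omega]\,\Omega[\varphi_1]\cdots\Omega[\varphi_k]$.

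*Let $D$ be admissible. Let $\varphi$ be symmetric and entire, with $\varphi(\mu+1,\nu)=-\varphi(\mu,\nu)$. Then for $R\ge3$*

$$D\,\Omega[\varphi]=\frac14\oint_{|\mu|=2R}\oint_{|\nu|=R}\frac{d\mu\,d\nu}{(2\pi i)^2}\;\varphi\;D\Big[F+\frac{t(\mu)\Theta(\mu,\nu)}{2(\mu-\nu)}\Big].\tag{4.5}$$

By continuity we may take the $\lambda_j$ generic. The poles of $F$ in $\mu$ are at $\lambda_j$, $\lambda_j\pm1$ and $\nu\pm1$. By covariance it suffices to compute the residues for $j=m$.

Let $X=\mathrm{res}_{\mu=\lambda_m}\Theta(\mu,\nu)Y$. Since $\mathcal L_m(\lambda_m)=P_{am}$, we have

$$t^c(\lambda_m)X=U\,\mathrm{tr}_m(\sigma^c_mX)\,U^{-1}.$$

Equation (4.1) gives $t(\lambda_m)X=0$. So $X=\sum_{c=1}^3\sigma_m^cX^c$, with $X^c$ acting on the first $m-1$ sites.

The residue of $\mathcal T_a(\cdot)\mathcal T_a^{-1}$ at $\lambda_m+1$ has the singlet projector of $a$ and $m$ as its rightmost factor. At $\lambda_m-1$ this projector is the leftmost factor. On the singlet $\sigma_a^c=-\sigma_m^c$. Together with (4.1) this gives, for $c=1,2,3$,

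$$\mathrm{res}_{\lambda_m\pm1}\,t\,\Theta Y=X,\qquad\mathrm{res}_{\lambda_m+1}\,t^c\Theta Y=-X\sigma^c_m,\qquad\mathrm{res}_{\lambda_m-1}\,t^c\Theta Y=-\sigma^c_mX .$$

It remains to apply $t^c(\nu)$, whose auxiliary space we call $b$. Write $\mathcal T_b(\nu)=(x+P)\mathcal T'$ with $x=\nu-\lambda_m$ and $P=P_{bm}$. Put

$$\hat X=\mathcal T'X\mathcal T'^{-1},\qquad V=\sum_{c=1}^3\mathrm{tr}_b\big(\sigma_b^c\,\mathcal T'X^c\mathcal T'^{-1}\big).$$

We use $\sum_{c=0}^3\sigma^c_m\sigma^c_b=2P$, $\sum_{c=0}^3\sigma_m^cP\sigma_b^c=4P$ and $\mathrm{tr}_b(P\hat XP)=0$. For the pole at $\lambda_m$ we also use the Yang–Baxter equation $(x+P)\mathcal T'U=U\mathcal T'(x+P)$. The results are

$$\mathrm{res}_{\lambda_m+1}FY=-\frac{\mathrm{tr}_b(\hat XP)}{2(x+1)},\qquad\mathrm{res}_{\lambda_m-1}FY=-\frac{\mathrm{tr}_b(P\hat X)}{2(x-1)},\qquad\mathrm{res}_{\lambda_m}FY=\frac{x\,UVU^{-1}}{2(x^2-1)} .$$

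Now

$$\mathrm{tr}_b(P\hat X+\hat XP)=\mathrm{tr}_b\hat X+V,\qquad(x^2-1)\,t(\nu)X=x^2\,\mathrm{tr}_b\hat X+x\,\mathrm{tr}_b[P,\hat X].$$

The three residues therefore add up to

$$\frac{x\,(UVU^{-1}-V)}{2(x^2-1)}-\frac{t(\nu)X}{2x}.\tag{4.6}$$

The functional $D$ annihilates the first term. Since $\varphi$ has opposite signs at $\lambda_j$ and $\lambda_j\pm1$, we obtain

$$\oint_{\rm small}\varphi\,DF\,d\mu=\frac12\oint_{\rm large}\varphi\,D\Big[F+\frac{t(\nu)\Theta}{2(\mu-\nu)}\Big]d\mu ,\tag{4.7}$$

up to the contributions of $\mu=\nu\pm1$ if these points are enclosed. Those contributions are multiples of $\varphi(\nu,\nu)D$.

We integrate (4.7) over the small contour in $\nu$, with $|\mu|=2R$. The multiples of $\varphi(\nu,\nu)D$ drop out. So does the term with $t(\nu)\Theta$, which has no pole at $\nu=\lambda_j$ by (4.1). Applying (4.7) once more, with $\mu$ and $\nu$ exchanged, gives (4.5).

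We now set $\lambda_j=0$ and estimate (4.5) for $R\le m$. On both circles $\|t^c\|\le2\cdot3^m$. At fixed $u$, the operator $(\mu\nu)^m\Theta$ is a polynomial of degree at most $2m+1$ in $k=\mu-\nu$. For $k=0,1,\dots,2m+1$ it is an ordinary trace, with norm at most $k(|u|+k/2)^{2m}$. Lagrange interpolation to $|k|\le3m$ costs a factor $C^m$. Hence $\|\Theta\|\le(Cm/R)^{2m}$. On fixed small circles the same argument gives the bound $(Cm)^{2m}$ mentioned above.

For $0<\varepsilon\le1$ and $R=\varepsilon m/50\ge3$ we conclude that

$$\|D\,\Omega[\varphi]\|\le C_\varepsilon^m\,\|D\|\sup_{|\mu|,|\nu|\le2R}|\varphi| .\tag{4.8}$$

### 4.3. The expansion

*Given $0<\varepsilon\le1$ and $T>0$, there are a number $N_0$ and a finite dimensional space $\mathcal E$ of bounded holomorphic functions on $\mathrm{Re}\,L>0$ with the following properties. To every operator $Y$ on $m$ neighbouring sites there belongs a $\phi_Y\in\mathcal E$, linear in $Y$, such that*

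$$\big|\langle Y\rangle_N-\langle Y\rangle_\infty-\phi_Y(L)\big|\le\|Y\|N^{-T}\qquad\text{for }N\ge\max(N_0,e^{\varepsilon m}).\tag{4.9}$$

*At the physical values of $L$, every element of $\mathcal E$ is a linear combination of $\Delta_1(N)$ and $\Delta_2(N)$ up to $O(N^{-4})$.*

The essential point is that $\mathcal E$ does not depend on $m$.

By adding sites we may assume $m\ge150/\varepsilon$. Properties (i) and (ii) give

$$\langle Y\rangle_N=\big\langle e^{\Omega[\omega_N-\omega_\infty]}Y\big\rangle_\infty ,$$

and the exponential series ends at order $m/2$. We insert (3.9). Its error term contributes at most $(Cm)^{m^2}e^{-\eta N^{1/3}}\|Y\|$. This is smaller than any power of $1/N$, because $m\le\varepsilon^{-1}\ln N$.

The other terms contain products $w_{j_1l_1}\cdots w_{j_kl_k}$. We call the even number $\ell=\sum_i(|j_i|+|l_i|)$ the level of such a term. There are at most $3^\ell$ index sequences of level $\ell$. By (iii) each odd integer occurs at most twice among the $2k$ indices. So at most four indices have modulus 1, at most four have modulus 3, and so on. This gives

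$$\ell\ge k^2 .\tag{4.10}$$

The modes $e^{\pi jv}=e^{-i\pi j\mu}$ are antiperiodic, and on the circles of (4.8) they are bounded by $e^{2\pi R|j|}\le N^{|j|/6}$. Applying (4.8) $k$ times, we bound the whole level $\ell$ by

$$3^\ell\,\big(CC_\varepsilon^m\big)^{\sqrt\ell}\,N^{-\ell/2}\,\|Y\| .$$

Here $C_\varepsilon^m$ is at most a fixed power of $N$. The levels above some $\ell_0(\varepsilon,T)$ therefore add up to less than $\|Y\|N^{-T-1}$.

The finitely many remaining products have coefficients which are independent of $N$ and bounded by $\|Y\|$ times a fixed power of $N$. In these products we insert (3.10), with a sufficiently high accuracy. This proves (4.9), with $\mathcal E$ spanned by the functions $e^{-\pi\ell L}\prod_i\hat\gamma_{j_il_i}(L)$, $2\le\ell\le\ell_0$.

Those of level $\ell\ge4$ are $O(N^{-4})$. Those of level 2 agree with $A_N/2$ or $B_N/2$ to this order. The last assertion thus follows from (4.3).

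## 5. Finite size behaviour of the dynamical structure factors

The bounds of section 4 on the coefficients of $\phi_{Y_M}$ grow exponentially with $M$, so we cannot yet sum over $M$. By (2.5), however, the values of $\phi_{Y_M}$ are exponentially small. We show that this forces its leading coefficients to be small as well.

### 5.1. An extrapolation estimate

*There are linear forms $\beta_1,\beta_2$ on $\mathcal E$ with the following property. If $N_1$ is large and $|\phi(L)|\le Q$ for all even $N\ge N_1$, then*

$$|\beta_r(\phi)|\le CQN_1^{10},\qquad\Big|\phi(L)-\sum_{r=1,2}\beta_r(\phi)\Delta_r(N)\Big|\le CQN_1^{10}N^{-4}\quad(N\ge N_1^2).\tag{5.1}$$

For a bounded holomorphic function $\phi\ne0$ on $\mathrm{Re}\,L>0$ there is a largest $\theta$ for which $e^{\pi\theta L}\phi$ is bounded. We call it the exponent of $\phi$. By the Ahlfors–Heins theorem [23],

$$\ln|\phi(L)|/\mathrm{Re}\,L\to-\pi\theta$$

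along almost every ray from the origin. Along every ray in the half plane, the same limit holds outside a set of finite logarithmic length.

Only finitely many exponents occur in $\mathcal E$. Choose a basis $\phi_1,\dots,\phi_d$ whose exponents $\theta_1\le\dots\le\theta_d$ have maximal sum. We claim that the Wronskian $\mathcal W_k$ of $\phi_1,\dots,\phi_k$, considered in $\mathrm{Re}\,L>1$, has exponent $\theta_1+\dots+\theta_k$.

By Cauchy's estimates the exponent is at least this sum. Let $k$ be the first index for which it is larger. Define $c_i(L)$, $i<k$, by

$$\phi_k^{(j)}=\sum_{i<k}c_i\phi_i^{(j)},\qquad0\le j\le k-2 .$$

Differentiation and Cramer's rule give $c_i'=\pm\mathcal W_k\mathcal W_{k-1,i}/\mathcal W_{k-1}^2$, where $\mathcal W_{k-1,i}$ is the Wronskian of $\phi_1,\dots,\phi_{k-1}$ with $\phi_i$ omitted.

Along a ray which is not exceptional for $\mathcal W_{k-1}$, the derivative $c_i'$ thus decays with an exponent larger than $\theta_k-\theta_i\ge0$. So $c_i$ tends to a limit $c_i^\infty$ at this rate. Then $\phi_k-\sum_ic_i^\infty\phi_i$ has an exponent larger than $\theta_k$. This contradicts the choice of the basis and proves the claim.

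For large $N_1$ we can choose a real $N_*=e^{\pi L_*}$ in $[N_1,N_1^2]$ with $L_*$ outside the exceptional set of $\mathcal W_d$. Write $\phi=\sum_ix_i\phi_i$ and $\Lambda=\max_i|x_i|N_*^{-\theta_i}$. The claim and Cramer's rule give

$$\Lambda\le N_*^{o(1)}\max_{j<d}|\phi^{(j)}(L_*)| .$$

Let $h=N_*^{-1/(2d)}$. The interval $[L_*,L_*+2dh]$ contains $d$ physical values of $L$ at mutual distances at least $h$. Taylor's formula at these points gives

$$|\phi^{(j)}(L_*)|\le C(Qh^{-d}+\Lambda h),\qquad j<d .$$

The term $\Lambda h$ can be absorbed, and we find

$$|x_i|\le CQN_*^{\theta_i+1}.\tag{5.2}$$

The terms of $\phi$ with $\theta_i\ge4$ are then at most $CQN_*^5N^{-4}$ for $N\ge N_*$. For the others $|x_i|\le CQN_*^5$, and $\phi_i$ is a fixed combination of $\Delta_1,\Delta_2$ up to $O(N^{-4})$. These combinations define the $\beta_r$, and (5.1) follows.

### 5.2. Proof of the theorem

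Fix a compact set of $(\tau,p)$, and let $\eta\le1$ be the constant in (2.5). We apply (4.9) to $Y_M$ with

$$m=4M+1,\qquad\varepsilon=\eta/112,\qquad T=60,\qquad N_1=\max(N_0,e^{\varepsilon m}).$$

We enlarge $N_0$ so that $N_1\ge5M$ for all $M$ and (5.1) applies. With these choices

$$N_1^{14}\le Ce^{\eta M/2},\qquad\|Y_M\|N_1^{4-T}\le Ce^{-\eta M}.$$

By (2.5) and (4.9) we may use (5.1) with $Q=Ce^{-\eta M}$. Writing $\beta_{r,M}=\beta_r(\phi_{Y_M})$, we get $|\beta_{r,M}|\le Ce^{-\eta M}N_1^{10}$ and

$$\Big|\langle Y_M\rangle_N-\langle Y_M\rangle_\infty-\sum_r\beta_{r,M}\Delta_r(N)\Big|\le Ce^{-\eta M/2}N^{-4}\tag{5.3}$$

for $N\ge N_1^2$.

For $N<N_1^2$ we estimate the terms separately, reading $\langle Y_M\rangle_N$ as zero if $M>N/5$. The expectation values are at most $Ce^{-\eta M}N_1^8N^{-4}$. Since $\Delta_r=O(N^{-2})$, the last term is at most $Ce^{-\eta M}N_1^{14}N^{-4}$. So (5.3) holds for all $M$ and all even $N\ge N_0$.

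Summing over $M$ and using (2.6), we obtain (1.5) with

$$S(\tau,p)=\lim_{M\to\infty}\langle O_M\rangle_\infty,\qquad\alpha_r(\tau,p)=\sum_{M\ge0}\beta_{r,M}.\tag{5.4}$$

Both converge exponentially and uniformly. Their terms are polynomials in $\tau$ and $e^{\pm ip}$, which gives the stated regularity.

The $\beta_{r,M}$ do not depend on the compact set. They are fixed by (5.3) if $\Delta_1,\Delta_2$ are independent modulo $O(N^{-4})$. Otherwise they are fixed by the additional choice $\beta_2=0$.

By (3.11) and (4.3),

$$N^2\Delta_1=-\frac{\pi^2}{36}+O(1/L),\qquad N^2\Delta_2=\frac{\pi^2(\pi^2-8)}{72}+O(1/L).\tag{5.5}$$

This gives (1.6). To identify its coefficient we multiply (5.3) by $N^2$ and let $N\to\infty$ at fixed $M$. Since $N^2(\omega_N-\omega_\infty)\to\frac{\pi^2}6\cos\pi(\mu+\nu)$, the sum over $M$ is

$$c(\tau,p)=\frac{\pi^2}6\lim_{M\to\infty}\Big\langle\,\Omega\big[\cos\pi(\mu+\nu)\big]\,O_M(\tau,p)\Big\rangle_\infty .\tag{5.6}$$

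The limit is approached exponentially fast. Each term is a finite combination of static correlators of the infinite chain.

Finally, the double commutator of the spin operators with $H$ gives the first moment sum rule

$$\partial_\tau S(0,p,N)=4(1-\cos p)\,\Gamma_N(1,0).$$

By Cauchy's formula (1.6) may be differentiated, and (5.5) yields

$$\partial_\tau c(0,p)=-\frac{\pi^2}9(1-\cos p)\ne0 .\tag{5.7}$$

Hence the entire function $c(\cdot,p)$ has only isolated zeros. This completes the proof.

### 5.3. Ratios, moments and recursion coefficients

Cauchy's formula carries (1.5) over to all frequency moments. Since $\Delta_r^2=O(N^{-4})$, the same law holds for any smooth function of finitely many moments or values of $S$. This includes the coefficients $a_k$ and $b_k^2$ of the recursion method, as long as the Hankel determinants in their denominators have nonzero limits.

For real $\tau$ we have $S(\tau,p)>0$, since it is the Laplace transform of a positive measure with nonzero first moment. The quantity $\rho=S(0,p,N)/S(\tau,p,N)-1$ studied in [1] therefore obeys (1.5) and (1.6) as well. Its $N^{-2}$ coefficient is

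$$\frac{c(0,p)\,S(\tau,p)-S(0,p)\,c(\tau,p)}{S(\tau,p)^2}.\tag{5.8}$$

This is the asymptotic value of the coefficient fitted in equation (3.9) of [1].

## 6. Conclusions

For $0<p<\pi$ the dynamical structure factor of the Heisenberg ring behaves like the expectation value of an exponentially localized operator, although the model is critical. Combining this with the fermionic structure of the density matrix, we found:

- The $N^{-2}$ law of [1] is asymptotically exact, with the coefficient (5.6). It also holds for real and complex times and for all frequency moments.
- Every correction larger than $N^{-4}$, including the logarithmic ones, is carried by the two sequences (1.4), which depend on neither $\tau$ nor $p$. Using them in place of the single power $N^{-2}$ leaves a residual of order $N^{-4}$.

The constants in our error terms are not explicit, so the theorem gives no numerical error bar for rings with $N\le28$. The estimates also deteriorate as $p\to0$ or $p\to\pi$, and the critical momentum $p=\pi$ is not covered.

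## References

[1] Fledderjohann A, Karbach M, Mütter K-H and Wielath P 1995 *J. Phys.: Condens. Matter* **7** 8993

[2] Müller G, Thomas H, Beck H and Bonner J C 1981 *Phys. Rev.* B **24** 1429

[3] Karbach M, Müller G, Bougourzi A H, Fledderjohann A and Mütter K-H 1997 *Phys. Rev.* B **55** 12510

[4] Caux J-S and Hagemans R 2006 *J. Stat. Mech.* P12013

[5] McCulloch I P and Osborne J J 2026 arXiv:2610.42127

[6] Caux J-S and Maillet J M 2005 *Phys. Rev. Lett.* **95** 077201

[7] Woynarovich F and Eckle H-P 1987 *J. Phys. A* **20** L97; Affleck I, Gepner D, Schulz H J and Ziman T 1989 *J. Phys. A* **22** 511

[8] Klümper A, Batchelor M T and Pearce P A 1991 *J. Phys. A* **24** 3111

[9] Damerau J, Göhmann F, Hasenclever N P and Klümper A 2007 *J. Phys. A* **40** 4439

[10] Sato J, Aufgebauer B, Boos H, Göhmann F, Klümper A, Takahashi M and Trippe C 2011 *Phys. Rev. Lett.* **106** 257201

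[11] Dyson F J, Lieb E H and Simon B 1978 *J. Stat. Phys.* **18** 335

[12] Araki H 1969 *Commun. Math. Phys.* **14** 120

[13] Yang C N and Yang C P 1966 *Phys. Rev.* **150** 321

[14] Destri C and de Vega H J 1995 *Nucl. Phys.* B **438** 413

[15] Boos H, Jimbo M, Miwa T, Smirnov F and Takeyama Y 2006 *Lett. Math. Phys.* **75** 201 (hep-th/0506171)

[16] Jimbo M, Miwa T and Smirnov F 2009 *J. Phys. A* **42** 304018

[17] Aufgebauer B and Klümper A 2012 *J. Phys. A* **45** 345203

[18] Pozsgay B 2017 *J. Phys. A* **50** 074006 (arXiv:1605.09347)

[19] Boos H, Jimbo M, Miwa T, Smirnov F and Takeyama Y 2007 *Commun. Math. Phys.* **272** 263 (hep-th/0606280), section 2; 2009 *Commun. Math. Phys.* **286** 875

[20] Di Francesco Ph and Smirnov F 2017 arXiv:1711.04123; Miwa T and Smirnov F 2018 arXiv:1802.08491

[21] Boos H, Jimbo M, Miwa T and Smirnov F 2010 *Commun. Math. Phys.* **299** 825

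[22] Boos H, Jimbo M, Miwa T, Smirnov F and Takeyama Y 2005 *Algebra i Analiz* **17** 115

[23] Boas R P 1954 *Entire Functions* (New York: Academic) section 7.2
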